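\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ltwo}{\ell^2(X,m)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A short proof for the Kazdan-Warner equation]
{A short proof for the Kazdan-Warner equation on canonically
compactifiable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the solvability criteria of Keller and Schwarz
for the Kazdan-Warner equation on canonically compactifiable graphs.
It consists of two minimizations under an inequality constraint and
needs no linear theory of the Laplacian.
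\end{abstract}

\maketitle

\section{Introduction}

Prescribing the Gaussian curvature of a closed surface within a conformal
class leads to the equation
\begin{equation}\label{KW}
Lu=he^u-c,
\end{equation}
in which $L$ is the non-negative Laplacian, $h$ is a given function and
$c$ is a real number. The classical reference is Kazdan/Warner
\cite{KW74}. On finite graphs the equation was solved by
Grigor'yan/Lin/Yang \cite{GLY16}, with later refinements for $c<0$ in
\cite{Ge17,LY20}. Keller/Schwarz \cite{KS18} extended the criteria of
\cite{GLY16} to the Neumann Laplacian of a canonically compactifiable
graph of finite measure, a class of graphs going back to \cite{GHKLW}.
For square summable $h\neq0$ with mean value $\overline h$, their result
reads as follows.
\begin{itemize}
\item[$c=0$:] The equation is solvable exactly when $h$ changes sign and
$\overline h<0$.
\item[$c>0$:] The equation is solvable exactly when $h$ takes a positive
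value.
\item[$c<0$:] Solvability forces $\overline h<0$. If $\overline h<0$,
there is a threshold $c_-(h)\in[-\infty,0)$ with solutions for
$c_-(h)<c<0$ and none for $c<c_-(h)$. For $h\leq0$ the threshold is
$-\infty$.
\end{itemize}

The proofs in \cite{GLY16,KS18}, like the recent one for a boundary
value problem in \cite{MY26}, use a separate argument for each case.
For $c=0$ and $c>0$ they apply Lagrange multipliers to two different
problems, the second of which is controlled by a Trudinger-Moser
inequality. For $c<0$ they construct lower and upper solutions and run a
monotone iteration. On infinite graphs this last step is prepared in
\cite{KS18} by discreteness of the spectrum, invertibility of $L$ modulo
constants, a study of the domains of the operators $L+k$, and a maximum
principle. For finite graphs, Sun/Wang \cite{SW22} found another proof,
based on blow-up analysis and the Brouwer degree.

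In this note we prove the full result of \cite{KS18} without any of these
tools. Three observations make this possible. First, we relax the usual
constraint $\overline{he^u}=c$ to $\overline{he^u}\geq c$. The multiplier
then exists for elementary reasons and has the right sign, and a single
argument covers $c>0$, $c=0$, and $c<0$ with $h\leq0$. Second, in the
remaining case an upper solution need not be constructed, since the
solution for $c=0$ with $h+\eps$ in place of $h$ is one. Third, for $c<0$
the energy attains its minimum below any upper solution, so no lower
solution is needed, and the equation for the minimizer has to be checked
only against the test function $1$.

Several ingredients are borrowed. The functional $J$ below, the removal of
a multiplier by adding its logarithm, the derivation of the necessary
conditions, and the use of one solution as an upper solution for larger
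$c$ all belong to the scheme of \cite{KW74,GLY16,KS18}. Minimizing between
a lower and an upper solution is the variational form of Perron's method,
see \cite[Theorem~I.2.4]{Str08} and, for finite graphs, \cite{LY20,SW22}.
Lemma~\ref{l:upper} is a one-sided version of it and uses the truncation
from \cite{Str08} in the constant direction. On finite graphs, the case
$c<0$, $h\leq0$ was treated by direct minimization in \cite{LY20}. None of
these results is assumed here.

Section~\ref{s:graphs} fixes the setting and proves the one inequality we
need, along with a compactness statement. Section~\ref{s:nonneg} deals
with $c=0$ and $c>0$, and Section~\ref{s:neg} with $c<0$.

\section{Canonically compactifiable graphs}\label{s:graphs}

Let $X$ be a finite or countably infinite set and let $m:X\to(0,\infty)$
have finite total mass $m(X)$. A \emph{graph} over $(X,m)$ is a symmetric
map $b:X\times X\to[0,\infty)$ with $b(x,x)=0$ and $\sum_y b(x,y)<\infty$
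for all $x$. It is \emph{connected} if any two vertices are joined by a
finite path along which $b$ is positive. All functions are real valued. We
write $\|\cdot\|_p$ for the norm of $\ell^p(X,m)$,
$\langle f,g\rangle=\sum_x f(x)g(x)m(x)$ and
$\overline f=\langle f,1\rangle/m(X)$. Put
\[
Q(u,v)=\frac12\sum_{x,y\in X}b(x,y)(u(x)-u(y))(v(x)-v(y)),
\]
$Q(u)=Q(u,u)$ and $D(Q)=\{u\in\ltwo\mid Q(u)<\infty\}$. The \emph{Neumann
Laplacian} $L$ is defined by declaring that $u\in D(L)$ and $Lu=f$ if
$u\in D(Q)$, $f\in\ltwo$ and $Q(u,\ph)=\langle f,\ph\rangle$ for all
$\ph\in D(Q)$.

\begin{definition}
The graph $b$ is \emph{canonically compactifiable} if it is connected and
every function in $D(Q)$ is bounded.
\end{definition}

From now on $b$ is such a graph, and $0\neq h\in\ltwo\subseteq\ell^1(X,m)$.
Dividing both $b$ and $m$ by $m(X)$ changes neither $L$ nor mean values,
so we assume
\[
m(X)=1.
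\]
A \emph{solution} is a function $u\in D(L)$ satisfying \eqref{KW}. As
$he^u-c\in\ltwo$ for bounded $u$, a function $u\in D(Q)$ is a solution if
and only if
\begin{equation}\label{weak}
Q(u,\ph)=\langle he^u-c,\ph\rangle\qquad\text{for all }\ph\in D(Q).
\end{equation}

The following facts can be read off from the formula for $Q$. The space
$D(Q)$ contains the constants and the indicator function $1_x$ of every
vertex. We have $Q(u,1)=0$, and $Q(u)=0$ only for constant $u$. If
$u\in D(Q)$ and $F:\R\to\R$ is locally Lipschitz, then $F\circ u\in D(Q)$
because $u$ is bounded. Moreover,
\begin{equation}\label{mono}
Q(u,F\circ u)\leq0\qquad\text{if $F$ is non-increasing},
\end{equation}
and the inequality is strict if $F$ is strictly decreasing and $u$ is not
constant. Finally, Fatou's lemma shows that $Q$ is lower semicontinuous
under pointwise convergence.

The next inequality is known, see \cite[Lemma~4.2]{GHKLW} and
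\cite[Lemma~4.7]{HKSW}. We prove it by the familiar device of summing
counterexamples.

\begin{proposition}[Oscillation bound]\label{p:osc}
There is $K>0$ such that
\[
\sup u-\inf u\leq K\,Q(u)^{1/2},\qquad u\in D(Q).
\]
\end{proposition}

\begin{proof}
Fix $o\in X$. If there is no such $K$, then by subtracting constants and
rescaling we find $u_n\in D(Q)$ with $u_n(o)=0$, $\|u_n\|_\infty=1$ and
$Q(u_n)\to0$. By connectedness $u_n\to0$ pointwise, so $\|u_n\|_2\to0$ by
dominated convergence. Pass to a subsequence with
$Q(u_n)^{1/2}+\|u_n\|_2\leq2^{-n}$. Then $f=\sum_n n|u_n|$ converges in
$\ltwo$, hence pointwise. The triangle inequality, $Q(|u_n|)\leq Q(u_n)$
and lower semicontinuity give $Q(f)^{1/2}\leq\sum_n n2^{-n}$. Thus
$f\in D(Q)$, although $\sup f\geq n$ for every $n$. This is a
contradiction.
\end{proof}

For $u\in D(Q)$ we set
\[
J(u)=\frac12Q(u)+c\,\overline u,\qquad H(u)=\langle h,e^u\rangle.
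\]
Since every $\ph\in D(Q)$ is bounded, the derivatives of $J(u+t\ph)$ and
$H(u+t\ph)$ at $t=0$ exist and equal
\[
J'_u(\ph)=Q(u,\ph)+c\,\overline\ph,\qquad
H'_u(\ph)=\langle he^u,\ph\rangle.
\]
So \eqref{weak} says that $J'_u=H'_u$.

\begin{proposition}[Compactness]\label{p:comp}
Let $(u_n)$ be a sequence in $D(Q)$ along which $J$ is bounded above. If
$c\neq0$, assume that the numbers $s_n=\sup_X(cu_n)$ are bounded below. If
$c=0$, assume that all $u_n$ vanish at a fixed vertex. Then, along a
subsequence, $u_n$ converges pointwise to some $u\in D(Q)$ with
\[
J(u)\leq\liminf J(u_n),\qquad H(u)=\lim H(u_n).
\]
\end{proposition}

\begin{proof}
Proposition~\ref{p:osc} gives
\[
J(u_n)\geq\frac12Q(u_n)-|c|K\,Q(u_n)^{1/2}+s_n,
\]
where $s_n=0$ if $c=0$. Hence $Q(u_n)$ and $s_n$ are bounded. The
oscillations of the $u_n$ are therefore bounded, and so is
$\|u_n\|_\infty$, by the bound on $s_n$ if $c\neq0$ and by the
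normalization if $c=0$. A diagonal argument yields a pointwise convergent
subsequence. Now apply lower semicontinuity to $Q(u_n)$ and dominated
convergence to $\overline{u_n}$ and $H(u_n)$.
\end{proof}

\section{The cases $c=0$ and $c>0$}\label{s:nonneg}

\begin{theorem}[The case $c=0$]\label{t:zero}
Let $b$ be canonically compactifiable over $(X,m)$, $m(X)<\infty$, and let
$0\neq h\in\ltwo$. The equation $Lu=he^u$ has a solution in $D(L)$ if and
only if $h$ changes sign and $\overline h<0$.
\end{theorem}

\begin{theorem}[The case $c>0$]\label{t:pos}
Let $b$ be canonically compactifiable over $(X,m)$, $m(X)<\infty$, and let
$0\neq h\in\ltwo$ and $c>0$. The equation $Lu=he^u-c$ has a solution in
$D(L)$ if and only if $h$ is positive somewhere.
\end{theorem}

Both theorems are contained in the next two lemmas, which also cover part
of the case $c<0$.

\begin{lemma}[Necessary conditions]\label{l:nec}
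Suppose that \eqref{KW} has a solution. If $c>0$, then $h$ is positive
somewhere. If $c=0$, then $h$ changes sign. If $c\leq0$, then
$\overline h<0$.
\end{lemma}

\begin{proof}
Taking $\ph=1$ and $\ph=e^{-u}$ in \eqref{weak} gives
\[
\langle h,e^u\rangle=c,\qquad
\overline h=Q(u,e^{-u})+c\,\langle1,e^{-u}\rangle.
\]
The first identity proves the first two assertions. For $c\leq0$ both
terms on the right of the second identity are non-positive, by
\eqref{mono}. If $c<0$, the last term is negative. If $c=0$, then
$Lu=he^u\neq0$, so $u$ is not constant and $Q(u,e^{-u})<0$.
\end{proof}

\begin{lemma}[Sufficient conditions]\label{l:suf}
Equation \eqref{KW} has a solution in each of the following situations:
\begin{itemize}
\item[(a)] $c>0$ and $h(o)>0$ for some $o\in X$;
\item[(b)] $c=0$, $\overline h<0$ and $h(o)>0$ for some $o\in X$;
\item[(c)] $c<0$ and $h\leq0$.
\end{itemize}
\end{lemma}

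\begin{proof}
Let $B=\{v\in D(Q)\mid H(v)\geq c\}$. For large $t$ this set contains
$t1_o$ in (a) and (b), and the constant $-t$ in (c).

\medskip
\textbf{Claim 1:} $J$ attains its minimum on $B$.

For $v\in B$ we have $\|h\|_1e^{\sup v}\geq c$ in (a), and
$\|h\|_1e^{\inf v}\leq|c|$ in (c). Either way,
$\sup(cv)\geq c\log(|c|/\|h\|_1)$. In (b), both $B$ and $J$ are invariant
under adding constants, so a minimizing sequence can be taken to vanish at
$o$. In all three situations Proposition~\ref{p:comp} applies to a
minimizing sequence, and its limit $u$ is a minimizer in $B$.

\medskip
\textbf{Claim 2:} $J'_u=\lambda H'_u$ for some $\lambda\geq0$.

If $H'_u(\ph)>0$, then $u+t\ph\in B$ for small $t>0$, whence
$J'_u(\ph)\geq0$. Since $h\neq0$, a multiple $\ph_0$ of some $1_x$
satisfies $H'_u(\ph_0)=1$. Put $\lambda=J'_u(\ph_0)\geq0$. For any
$\ph\in D(Q)$ and $s>-H'_u(\ph)$ we have $H'_u(\ph+s\ph_0)>0$, and so
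$J'_u(\ph)+s\lambda\geq0$. Letting $s$ decrease to $-H'_u(\ph)$ gives
$J'_u(\ph)\geq\lambda H'_u(\ph)$. Replacing $\ph$ by $-\ph$ gives
equality.

\medskip
Suppose that $\lambda=0$. Then $c=J'_u(1)=0$, so we are in (b), and
$Q(u)=J'_u(u)=0$. Thus $u$ is constant and $H(u)=e^u\,\overline h<0$,
contradicting $u\in B$. Hence $\lambda>0$, and Claim~2 says that
$u+\log\lambda$ satisfies \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:zero} and \ref{t:pos}]
Combine Lemma~\ref{l:nec} with parts (b) and (a) of Lemma~\ref{l:suf}.
\end{proof}

\section{The case $c<0$}\label{s:neg}

\begin{theorem}[The case $c<0$]\label{t:neg}
Let $b$ be canonically compactifiable over $(X,m)$, $m(X)<\infty$, and let
$0\neq h\in\ltwo$.
\begin{itemize}
\item[(1)] If $Lu=he^u-c$ has a solution in $D(L)$ for some $c<0$, then
$\overline h<0$.
\item[(2)] If $\overline h<0$, there is $c_-(h)\in[-\infty,0)$ such that
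$Lu=he^u-c$ has a solution in $D(L)$ whenever $c_-(h)<c<0$, and has none
whenever $c<c_-(h)$. Moreover, $c_-(h)=-\infty$ if $h\leq0$.
\end{itemize}
\end{theorem}

One more lemma is needed. A function $w\in D(L)$ with $Lw\geq he^w-c$ is
called an \emph{upper solution}.

\begin{lemma}\label{l:upper}
If $c<0$ and there is an upper solution $w$, then there is a solution.
\end{lemma}

\begin{proof}
For $v$ in $A=\{v\in D(Q)\mid v\leq w\}$ we have
$|H(v)|\leq\langle|h|,e^w\rangle$ and $\sup(cv)\geq\sup(cw)$. So
Proposition~\ref{p:comp} applies to a minimizing sequence for $J-H$ on
$A$ and yields a minimizer $u\in A$. We must show that the linear
functional
\[
R(\ph)=H'_u(\ph)-J'_u(\ph)=\langle he^u-c,\ph\rangle-Q(u,\ph)
\]
vanishes on $D(Q)$. As $A$ is convex, minimality gives
\begin{equation}\label{vi}
R(\ph)\leq0\qquad\text{whenever }u+\ph\leq w.
\end{equation}
In particular, $R(\ph)\leq0$ for $\ph\leq0$. Applied to
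$\pm\ph-\|\ph\|_\infty$, this yields
\[
|R(\ph)|\leq\|\ph\|_\infty R(1),\qquad\ph\in D(Q).
\]
It therefore suffices to prove $R(1)\leq0$.

For $\eps>0$ let $\eta=\max\{u+\eps-w,0\}$. This is a non-increasing
Lipschitz function of $w-u$, so $\eta\in D(Q)$ and $Q(w-u,\eta)\leq0$ by
\eqref{mono}. Since $w$ is an upper solution and $\eta\geq0$, we get
\[
Q(u,\eta)\geq Q(w,\eta)\geq\langle he^w-c,\eta\rangle.
\]
Also $u+\eps-\eta\leq w$, so $R(\eps-\eta)\leq0$ by \eqref{vi}. Together
these give
\[
\eps R(1)\leq R(\eta)\leq\langle h(e^u-e^w),\eta\rangle
\leq\eps^2\langle|h|,e^w\rangle.
\]
In the last step we used that $0\leq\eta\leq\eps$ and that
$0\leq e^w-e^u\leq(w-u)e^w\leq\eps e^w$ wherever $\eta>0$. Divide by
$\eps$ and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:neg}]
Part (1) is contained in Lemma~\ref{l:nec}.

For (2), let $S$ be the set of all $c<0$ for which \eqref{KW} has a
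solution. If $h\leq0$, then $S=(-\infty,0)$ by Lemma~\ref{l:suf}~(c).
Otherwise put $\eps=-\overline h/2>0$. The function $h+\eps$ is positive
somewhere and has negative mean, so Lemma~\ref{l:suf}~(b) provides
$w\in D(L)$ with
\[
Lw=(h+\eps)e^w\geq he^w+\eps e^{\inf w}.
\]
By Lemma~\ref{l:upper}, $-\eps e^{\inf w}\in S$. In both cases $S$ is
non-empty.

A solution for $c'\in S$ is an upper solution for every $c\in(c',0)$, so
$(c',0)\subseteq S$ by Lemma~\ref{l:upper}. Hence $c_-(h)=\inf S$ has all
the stated properties.
\end{proof}

\end{document}
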